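\documentclass[10pt, reqno]{amsart}
\usepackage{enumitem,fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\rise}{rise}

\title{The Number of Feet Needed to Sort Socks and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knuth asked how many stacks in series it takes to sort \(n\) numbers, and Defant and Kravitz studied the same question for colored socks, with feet as the stacks. No method was known to beat merge sort, which uses \(\lceil\log_2 n\rceil\) stacks, by more than an additive constant. We give a method that saves \(\log_2\log_2 n-O(1)\) stacks, and we prove that no method saves more than \((2+o(1))\log_2\log_2 n\). For \(n\) colors with a fixed number \(r\ge2\) of socks of each color, we show that the number of feet needed is \((1-1/r)\log_2 n-\Theta(\log\log n)\).
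\end{abstract}

\maketitle

\section{Introduction}

In the foot-sorting problem of Defant and Kravitz \cite{DK}, a line of colored socks has to travel over \(k\) feet in turn. Each foot acts as a stack, and three actions are allowed.
\begin{enumerate}[left=40pt]
\item[(enter)] Put the first remaining sock of the line on the first foot.
\item[(advance)] Move the outermost sock of some foot to the next foot.
\item[(leave)] Take the outermost sock off the last foot and append it to the output.
\end{enumerate}
The line is called a \emph{sock ordering}, and it is \emph{sortable} with \(k\) feet if the socks of each color can be made consecutive in the output. If the socks are instead numbered \(1,\dots,n\) and must come out in increasing order, we have the classical problem of sorting a permutation with \(k\) stacks in series.

In both settings the basic question is how large \(k\) has to be. One stack can split a list in two, or it can merge two sorted lists. Either operation leads to a method that sorts \(n\) numbers with \(\lceil\log n\rceil\) stacks. (Logarithms are to base \(2\).) We show that these methods are not optimal, and we find the order of the possible saving. The number of stacks needed for permutations of length \(n\) is
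\[
\log n-\Theta(\log\log n),
\]
and the number of feet needed for \(n\) pairs of socks is \(\frac12\log n-\Theta(\log\log n)\). The precise statements are in Section~\ref{sec:results}.

\subsection{Prior Work}

Knuth \cite[Exercises 5.2.4--19 and 20]{Knuth} showed that the number of stacks needed for permutations lies between \(\frac12\log n-O(1)\) and \(\lceil\log n\rceil\), and he posed its rate of growth as an open problem. Tarjan \cite{Tarjan} showed that \(k\ge2\) stacks sort \(3\cdot2^{k-1}\) elements. Jiang, Li and Vit\'anyi \cite{JLV} recast Knuth's lower bound as an encoding argument, and Schaeffer \cite{Schaeffer} raised it to \(0.561\log n-O(1)\). We know of no earlier upper bound below \(\log n-O(1)\). Vatter \cite{Vatter} gives a recent account of problems on stacks in series.

For socks, Defant and Kravitz \cite{DK} proved that \(\lceil\log n\rceil\) feet suffice for \(n\) colors. They also showed, by a Ramsey-type argument, that this is best possible when there may be very many socks of each color. The minimal unsortable orderings form the \emph{basis} for \(k\) feet. For one foot, Yu \cite{Yu} found the basis elements with at most two socks of each color, and Molla and Nelson \cite{MN} found the whole basis. Molla and Nelson proposed several feet as the next case, and remarked that already for two feet the argument of \cite{DK} produces an unsortable ordering with \(7200\) socks. Our results give the length of a shortest basis element for \(k\) feet up to a factor polynomial in \(k\).

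\section{Preliminary discussion and a statement of the results}

\subsection{Additional Definitions and Notation}

A \emph{pass} sends a list of distinct elements through one stack. The rearrangements produced by \(k\) stacks in series are exactly those produced by \(k\) successive passes \cite{DK,Schaeffer}. We call \(k\) successive passes a \emph{computation} of length \(k\), and we call the list after \(i\) passes \emph{layer} \(i\).

A pass on \(n\) elements is a sequence of \(2n\) pushes and pops. The \emph{arc} of an element is the part of this sequence from its push to its pop, and its \emph{length} is the difference between the two indices. Any two arcs are nested or disjoint. Deleting elements from a computation leaves a computation. Reversing time exchanges pushes and pops and gives the \emph{mirror image} of a computation, whose layers are the reversed lists in the opposite order.

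The \emph{pattern} of a set \(Z\) from layer \(i\) to layer \(j\) is the permutation taking ranks within \(Z\) in layer \(i\) to ranks within \(Z\) in layer \(j\). If no layers are named, we mean the first and the last. Let \(g_k(n)\) be the number of patterns of computations of length \(k\) on \(n\) elements. This is also the number of permutations of length \(n\) that \(k\) stacks can sort. Clearly \(g_k(n)\le4^{kn}\) and \(g_k(n+n')\ge g_k(n)g_k(n')\). By Fekete's lemma, \(\mu_k:=\lim_n g_k(n)^{1/n}\) exists, and \(g_k(n)\le\mu_k^n\) for all \(n\).

A sock ordering is \emph{\(r\)-uniform} if it has exactly \(r\) socks of each of its colors. Let \(k_n\) be the least number of stacks that sorts every permutation of length \(n\), and let \(k_{n,r}\) be the least number of feet that sorts every \(r\)-uniform ordering with \(n\) colors.

\subsection{The number of feet}\label{sec:results}

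\begin{theorem}\label{thm:main}
The following hold for large \(n\) and \(k\).
\begin{enumerate}[label=(\alph*)]
\item For permutations,
\[
\log n-2\log\log n-O(\log\log\log n)\le k_n\le\log n-\log\log n+O(1).
\]
\item For each fixed \(r\ge2\),
\[
\left(1-\tfrac1r\right)\log n-2\log\log n-O(\log\log\log n)\le k_{n,r}\le\left(1-\tfrac1r\right)(\log n-\log\log n)+O(1).
\]
\item A shortest basis element for \(k\) feet has more than \(k2^{k-20}\) and at most \(2^kk^3(\log k)^{O(1)}\) socks.
\end{enumerate}
\end{theorem}

We deduce this from a construction and a count. Together they show that \(\mu_k/2^k\) lies between \(\Omega(k)\) and \(k^{2+o(1)}\).

\begin{theorem}\label{thm:sort}
For large \(k\), every permutation of length at most \(k2^{k-20}\) can be sorted by \(k\) stacks in series.
\end{theorem}

\begin{theorem}\label{thm:count}
There is an absolute constant \(C\) such that \(\mu_k\le2^kk^2(\log k)^C\) for all \(k\ge3\).
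\end{theorem}

\section{Overview of the proofs}

\subsection{Splitting and merging in the same pass}

A stack splits a list while it fills and merges two lists while it empties, so an element that stays on the stack can take part in both. We keep part of the data in streams, whose number doubles in each pass, and part in monotone runs, whose number halves.

From time to time we declare some monotone subsequences of a stream to be runs. Removing them from the stream would waste a pass. Instead they remain mixed with it and are merged with other runs, while the stream sheds its other elements. After about \(\log k\) passes, what is left of the stream represents so little capacity that we can afford to leave it empty. Runs can therefore be started at \(\Theta(k)\) different times, and this gains a factor of order \(k\).

\subsection{Describing a computation with one bit per pass}

Recording a pass takes two bits per element, and we need to get by with one. Fix a scale and call an arc short or long accordingly. Seen at this scale, a pass alternates between zones where long arcs are pushed and zones where they are popped. A short arc in a pop zone is predictable forward in time, and a short arc in a push zone is predictable backward in time.

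As a result, over \(O(\log k)\) passes a typical element has a preferred direction of time. In that direction we can track its approximate position with one bit per pass, and the approximation improves. In the other direction the approximation gets worse, but we spend fewer bits. The logarithm of the error thus follows a walk. We track the element from both ends of the computation to the lowest point of its walk and match the two descriptions there.

Arcs whose length is close to the scale spoil this picture. We show that at a random scale an element is likely either to have no such arcs, or to have a biased sequence of short and long arcs that pays for them. This is Lemma~\ref{lem:guide}. To reach exact positions, we keep only elements whose lowest points are close together and repeat the argument on ever shorter windows of layers. About a \(1/k\) fraction of the elements survives, which accounts for the factor \(k^2\).

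Encoding arguments were applied to this problem in \cite{JLV}. Cutting a permutation into blocks and counting the occupied pairs of blocks is familiar from the proof of the Stanley--Wilf conjecture \cite{MT}.

\section{Observations and Lemmas}

We start with the standard uses of a stack \cite{Knuth,Tarjan,DK}.

\begin{observation}\label{obs:basic}
Cut a list into segments. A single pass can do any one of the following to each segment.
\begin{enumerate}[label=(\alph*)]
\item Leave it unchanged, or reverse it.
\item \emph{Split} it: output any chosen subsequence, followed by the reverse of the rest.
\item \emph{Merge} it: if it consists of two monotone runs with opposite directions, output one monotone run with the direction of the second.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:ES}
From a sequence of at most \(y^2\) distinct numbers, where \(y\ge0\), one can remove \(p\) possibly empty monotone subsequences so that at most \(\max(0,y-p/2)^2\) terms remain.
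\end{observation}
\begin{proof}
A sequence of \(m\) terms has a monotone subsequence of length at least \(\sqrt m\) \cite{ES}, and \(m-\sqrt m\le(\sqrt m-1/2)^2\). Repeat this \(p\) times.
\end{proof}

We \emph{describe} an object by a sequence of choices according to a fixed rule, where the options for each choice depend only on the earlier choices. A choice among \(M\) options costs \(\log M\) bits, so at most \(2^\gamma\) objects can be described in \(\gamma\) bits. For instance, cutting a list of \(M\) items into \(N\) possibly empty intervals costs at most \(M+N\) bits.

\begin{lemma}\label{lem:sample}
Fix \(k\), \(\gamma\ge0\) and \(0<\rho\le1\). Suppose that, for all large \(n\), every computation of length \(k\) on \(n\) elements has a set \(Z\) with \(|Z|\ge\rho n\) whose pattern can be described in \(\gamma|Z|\) bits, given \(n\) and \(|Z|\). Then \(\mu_k\le2e^22^\gamma/\rho^2\).
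\end{lemma}
\begin{proof}
The whole pattern is determined by the positions of \(Z\) in the first and last layers, the pattern of \(Z\), and the pattern of its complement. With \(\Gamma:=e^22^\gamma/\rho^2\), we get for large \(n\)
\[
g_k(n)\le\sum_{m\ge\rho n}\binom nm^22^{\gamma m}g_k(n-m)\le\sum_{m=1}^n\Gamma^mg_k(n-m).
\]
By induction, \(g_k(n)\le K(2\Gamma)^n\) for some \(K\) independent of \(n\).
\end{proof}

Consider a computation of length \(\ell\) on a set \(Y\). We always take \(|Y|\) to be sufficiently large in terms of \(\ell\). Cut each layer into consecutive \emph{\(s\)-blocks} of \(2^s\) elements, the last one possibly shorter, and name the blocks by their indices. We call \(s\) the \emph{scale}. At every scale that we use, a layer has at most \(2|Y|/2^s\) blocks.

A \emph{guide} from \((i,A)\) to \((j,A')\) of \emph{width} \(\gamma\) assigns to each \(A\)-block of layer \(i\) at most \(2^\gamma\) of the \(A'\)-blocks of layer \(j\). We allow \(j<i\). An element \emph{follows} the guide if its block in layer \(j\) is among those assigned to its block in layer \(i\). Put
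\[
q:=\lceil5\log\ell\rceil,\qquad w:=10^5q,\qquad\sigma:=\lceil\ell^{3/4}\rceil.
\]
A system of \emph{checkpoints} is a set of layers, including the first and last, in which consecutive members are between \(w\) and \(2w\) apart. The passes between consecutive checkpoints form an \emph{epoch}. A \emph{walk} is a function \(H\) on the checkpoints that changes by \(\pm2q\) across each epoch. Let \(\rise(H;i,j)\) be the sum of the increases met on the way from \(i\) to \(j\), where again we allow \(j<i\). Then
\begin{equation}\label{eq:drop}
H(j)-H(i)\le2\rise(H;i,j)-10^{-5}|j-i|.
\end{equation}

The next lemma is the main ingredient of Theorem~\ref{thm:count}. Its proof is postponed to Section~\ref{sec:guide}.

\begin{lemma}\label{lem:guide}
There is an absolute constant \(\ell_0\) with the following property. For any computation of length \(\ell\ge\ell_0\) on \(Y\) and any system of checkpoints, there are a set \(Y^\circ\subseteq Y\) with \(|Y^\circ|\ge|Y|/2\) and walks \(H_x\), for \(x\in Y^\circ\), such that the following holds.

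Let \(i,j\) be checkpoints, let \(A,A',G\in\{0,\dots,\ell\}\), and let \(Z\subseteq Y^\circ\). Suppose that every \(x\in Z\) satisfies
\begin{itemize}
\item \(A+H_x(j)-H_x(i)\le A'\),
\item \(H_x(j)-H_x(c)\le A'\) for every checkpoint \(c\) between \(i\) and \(j\), and
\item \(\rise(H_x;i,j)\ge2G\).
\end{itemize}
Then at least half of \(Z\) follows a single guide from \((i,A)\) to \((j,A'+2\sigma)\) of width \(|j-i|-G+3\), and this guide can be described in \(|Y|/\ell^2\) bits.
\end{lemma}

A first consequence is a weak form of Theorem~\ref{thm:count}, which we need in order to prove the full form.

\begin{lemma}\label{lem:weak}
We have \(\log\mu_\ell\le\ell+O(\ell^{3/4})\).
\end{lemma}
\begin{proof}
We may assume \(\ell\ge\ell_0\). Some checkpoint \(j\) minimizes the walks of at least \(|Y|/(2\ell)\) elements. Apply Lemma~\ref{lem:guide} with \(A=A'=\sigma\) and \(G=0\), first from \(0\) to \(j\) and then from \(\ell\) to \(j\). This leaves a set \(Z\) of size at least \(|Y|/(8\ell)\) that follows both guides.

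The guides, and the numbers of elements of \(Z\) in the \(\sigma\)-blocks of layers \(0\) and \(\ell\), cost \(O(1)\) bits per element of \(Z\). For each element of \(Z\), in the order of layer \(0\), we give its \(3\sigma\)-block in layer \(j\) and its position in that block, using \(j+3+3\sigma\) bits. We do the same from layer \(\ell\). Matching the positions in layer \(j\) recovers the pattern of \(Z\), at a cost of \(\ell+6\sigma+O(1)\) bits per element. Now apply Lemma~\ref{lem:sample}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sort}}

Put \(h:=k-4\), and let \(\tau\) be the even integer with \(h\le2^\tau<4h\). It suffices to sort every permutation of length \(n:=2^{h+\tau-15}\ge k2^{k-20}\). Let \(J:=\{2,4,\dots,2\lfloor h/6\rfloor\}\). For \(j\in J\), cut the input positions into \(2^{h-2j-\tau+1}\) consecutive \emph{\(j\)-windows} of length
\[
W_j:=2^{2j+2\tau-16}.
\]

We first define a schedule of \(h+1\) passes that does not depend on the permutation. It handles \emph{streams}, which are subsequences of the input in their original or reversed order, and \emph{runs}, which are monotone sequences. Both may be empty. A \emph{convoy} is a shuffle of a concatenation of streams with a concatenation of runs. At time \(j\), that is, after \(j\) passes, the list has the form
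\[
F\,M_1\dotsm M_p\,B,
\]
where \(F\) is a concatenation of streams, the \(M_i\) are convoys, and \(B\) is a concatenation of runs. At time \(0\), the input is the only stream of \(F\), there are no convoys, and \(B\) consists of \(2^h\) empty runs.

At time \(j\) we first relabel, without moving any element.
\begin{enumerate}[label=(R.\arabic*)]
\item\label{R1} If \(j-\tau\in J\), dissolve the rightmost convoy. Its streams, which will be empty, are discarded, and its runs join \(B\).
\item\label{R2} If \(j\in J\), turn the last \(2^{j-2}\) streams of \(F\) into a new leftmost convoy. For each of these streams and each \(j\)-window, create a new run, called a \emph{seed}. It consists of some of the elements of that stream that come from that window. These elements no longer count as members of the stream.
\end{enumerate}
We then make the following pass.
\begin{enumerate}[label=(P.\arabic*)]
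\item Split each stream of \(F\) into two streams.
\item Read all the convoys, dividing each of their streams into two parts. The elements of one part are popped as soon as they are pushed, and form a new stream at the right end of \(F\). The other part stays on the stack, as do all the runs of the convoys.
\item\label{P3} Pop the convoys one after another. As each run comes off the stack, read the next run of \(B\) and merge the two. A stream element of the current convoy is popped whenever it reaches the top.
\item\label{P4} Merge the remaining runs of \(B\) in consecutive pairs.
\end{enumerate}
Step~\ref{P3} turns each convoy into a convoy with the same numbers of streams and runs. Overall, the pass doubles the number of streams, halves the number of runs, and reverses the order of the convoys.

The last convoy is dissolved at time \(j^*:=\max J+\tau\), when \(F\) will be empty. We then add empty runs to \(B\) until it has \(2^{h+1-j^*}\) runs, and we continue with \ref{P4} alone. One run is left at time \(h+1\).

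\begin{claim}
The schedule always has the streams and runs that it requires.
\end{claim}
\begin{proof}
Relabeling happens only at even times, so at those times the convoys are ordered by age, with the oldest on the right. Hence each convoy is dissolved after exactly \(\tau\) passes. At time \(j\in J\), after \ref{R1}, there are therefore at least \(2^j(1-|J|2^{-\tau-2})\ge2^{j-1}\) streams. At most \(2^{j-4}+2^{j-6}+\dotsb=2^j/12\) of them lie in convoys. So \(F\) has the \(2^{j-2}\) streams needed in \ref{R2}.

The convoy made at time \(i\) has \(2^{h-i-\tau-1}\) runs. If \(a\) convoys have been made up to time \(j\le j^*\), then the total number of runs is \(2^{h-j}(1+a2^{-\tau-1})\). For large \(h\), this is an even integer between \(2^{h-j}\) and \(2^{h+1-j}\). The convoys present were made at even times \(i\ge j-\tau+1\), so they hold at most \(2^{h-j}/3\) runs. Thus \(B\) has enough runs for \ref{P3}, and an even number remain for \ref{P4}.
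\end{proof}

Suppose that each element is assigned to a seed whose window contains it. The streams form a tree under splitting, so we can steer each element to the stream from which its seed is taken. A stream discarded in \ref{R1} is neither the source of a seed nor an ancestor of one. So it is empty, as promised, and \(F\) is empty after time \(\max J\).

The runs form a tree under merging. In each merge the run on the stack must have the direction opposite to that of the result, and the other run must have the same direction as the result. Asking for an increasing output therefore prescribes a direction for each seed. The orientation of each stream is fixed by the schedule, so each seed has a \emph{required direction} as a subsequence of the input. If all seeds have their required directions, the output is increasing. If all have the opposite directions, it is decreasing.

\begin{claim}
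The elements of any permutation of length \(n\) can be assigned to the seeds so that every seed is monotone.
\end{claim}
\begin{proof}
Treat the times \(j\in J\) in increasing order. Suppose that each \(j\)-window has at most \(\delta^2W_j\) unassigned elements. It has \(2^{j-2}\) seeds, so by Observation~\ref{obs:ES} we can fill them and replace \(\delta\) by
\[
\max\bigl(0,\ \delta-2^{j-3}/\sqrt{W_j}\bigr)=\max(0,\ \delta-2^{5-\tau}).
\]
Each \((j+2)\)-window is a union of \(j\)-windows, so the new value of \(\delta\) is valid at the next time. We start with \(\delta=1\), and \(|J|2^{5-\tau}>8\lfloor h/6\rfloor/h\ge1\). Hence we end with \(\delta=0\).
\end{proof}

Let \(X^+\) consist of the elements whose seeds have the required direction, and let \(X^-\) consist of the rest. A split and a reversal arrange the input as \(X^-X^+\), with each part in its original order. Run the schedule on the two parts side by side, with windows still referring to the original positions, so that \(X^-\) becomes decreasing and \(X^+\) becomes increasing. One more pass merges them. We have used \(2+(h+1)+1=k\) passes. \qed

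\section{Proof of Theorem~\ref{thm:count}}

We enlarge the absolute constant \(\ell_0\) whenever necessary, and we may assume \(k\ge\ell_0\). Fix a computation of length \(k\) on \(n\) elements, where \(n\) is large in terms of \(k\).

The proof proceeds in rounds. Round \(m\) has a set \(Y_m\) and a window of layers \([a_m,b_m]\) of length \(\ell_m:=b_m-a_m\). Round \(1\) has all the elements and the window \([0,k]\). Let \(q_m,w_m,\sigma_m\) be the parameters for length \(\ell_m\), and put
\[
S_m:=\lceil\ell_m^{0.85}\rceil,\qquad T_m:=\lceil\ell_m^{0.9}\rceil.
\]
If \(\ell_m\ge\ell_0\), we apply Lemma~\ref{lem:guide} to the computation restricted to \(Y_m\) and \([a_m,b_m]\). For \(m>1\) we choose the checkpoints to include those of round \(m-1\) that lie in the window. This is possible because \(a_m\) and \(b_m\) will be among them and \(w_m\le w_{m-1}\).

For \(x\in Y_m^\circ\), choose a checkpoint \(j_m(x)\) that minimizes its walk. Call \(x\) \emph{steady} in round \(m\) if its walk rises by less than \(6S_m\) from \(a_m\) to \(j_m(x)\), and also by less than \(6S_m\) from \(b_m\) to \(j_m(x)\). Whenever we go on to round \(m+1\), the following will hold.
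\begin{enumerate}[label=(\Roman*)]
\item\label{I} The new window lies in the old one, \(T_m\le\ell_{m+1}\le5T_m\), and \(Y_{m+1}\) is a set of steady elements of \(Y_m^\circ\) with \(|Y_{m+1}|\ge|Y_m|\ell_{m+1}/(1000\ell_m)\).
\item\label{II} If \(a_{m+1}>0\), then \(j_m(x)\ge a_{m+1}+\ell_{m+1}/5\) for all \(x\in Y_{m+1}\), and \(Y_{m+1}\) follows a guide of round \(m\) from \((a_m,A)\) to \((a_{m+1},3\sigma_m)\) of width \(a_{m+1}-a_m+3\). Here \(A=\sigma_m\) if \(a_m=0\), and \(A=S_m\) otherwise. The mirror statement holds if \(b_{m+1}<k\).
\end{enumerate}

By \ref{I}, there are \(O(\log\log k)\) rounds. Call \(Z\subseteq Y_m\) \emph{large} if \(|Z|\ge|Y_m|/(100\ell_m)\). Then \(|Z|\ge n/(1000^mk)\). By Lemma~\ref{lem:sample}, it suffices to find, in some round \(m\), a large set whose pattern can be described in \(k+O(m)\) bits per element. The sizes, windows, checkpoints and case distinctions cost \(O_k(\log n)\) bits in all, and we ignore them.

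Since \(\ell_{i+1}\le\ell_i/10^5\), a large set \(Z\subseteq Y_m\) satisfies
\begin{equation}\label{eq:large}
|Z|\ge\frac{|Y_i|}{100\cdot1000^{m-i}\ell_i}\ge\frac{|Y_i|}{\ell_i^2}\qquad(i<m).
\end{equation}
So any guide supplied by Lemma~\ref{lem:guide} in a round \(i\le m\) costs at most one bit per element of \(Z\). Also, a layer of round \(i\le m\) has \(O(|Z|)\) blocks at any scale that is at least \(\sigma_i\).

\begin{claim}\label{clm:access}
Let \(Z\subseteq Y_m\) be large. With \(a_m+O(m)\) bits per element we can give, for each element of \(Z\) in the order of layer \(0\), its \(S_m\)-block of \(Y_m\) in layer \(a_m\). The mirror statement holds with \(k-b_m+O(m)\) bits.
\end{claim}
\begin{proof}
Start from the last round whose window begins at \(0\). The blocks of that round in layer \(0\) cost \(O(1)\) bits per element. Then use the guides of \ref{II} in turn, at a cost of \(a_{i+1}-a_i+O(1)\) bits per element in round \(i\).

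After each guide we must pass from a \(3\sigma_i\)-block of \(Y_i\) to an \(S_{i+1}\)-block of \(Y_{i+1}\) in the same layer. The interleaving of these two partitions costs \(O(1)\) bits per element. Since \(3\sigma_i\le S_{i+1}\), each old block meets at most two new blocks, and one further bit decides between them.
\end{proof}

If \(\ell_m<\ell_0\), take \(Z=Y_m\) and apply Claim~\ref{clm:access}. The positions within the blocks and the pattern across the window cost \(O(1)\) more bits per element, and we are done.

So assume \(\ell_m\ge\ell_0\), and drop the subscript \(m\). Call a steady element \(x\) \emph{off-center} if \(a>0\) and \(j(x)\le a+\ell/100\), or if \(b<k\) and \(j(x)\ge b-\ell/100\). Since \(|Y^\circ|\ge|Y|/2\), one of three cases occurs.

\medskip\noindent\textbf{Case 1: At least \(|Y|/6\) elements of \(Y^\circ\) are not steady.}
At least \(|Y|/(12\ell)\) of them have the same \(j=j(x)\) and rise by at least \(6S\) on the same side. Apply Lemma~\ref{lem:guide} from \(a\) to \(j\) and from \(b\) to \(j\), with \(A=A'=S\). Take \(G=3S\) on the side with the large rise and \(G=0\) on the other. A large set \(Z\) follows both guides.

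Use Claim~\ref{clm:access}, then the two guides, and then give exact positions in layer \(j\) as in Lemma~\ref{lem:weak}. The cost per element is
\[
a+(k-b)+(\ell-3S)+2(S+2\sigma)+O(m)\le k+O(m),
\]
so we are done.

\medskip\noindent\textbf{Case 2: At least \(|Y|/6\) elements are off-center.}
By symmetry, assume that \(a>0\) and that at least half of them have \(j(x)\le a+\ell/100\). Then \(m>1\). Put \(S':=S_{m-1}\), and note that \(S\le S'=o(\ell)\) by \ref{I}. For \(i=1,2,3\), choose a checkpoint \(c_i\) of round \(m-1\) within \(2w_{m-1}\) of \(a+i\ell/20\). These are checkpoints of round \(m\) as well.

For each of our elements, the walk of round \(m\) rises by less than \(6S'\) from \(c_2\) back to \(c_1\). By \ref{I} and \ref{II}, the walk of round \(m-1\) rises by less than \(6S'\) from \(c_2\) forward to \(c_3\). By \eqref{eq:drop}, Lemma~\ref{lem:guide} applies to both with
\[
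A:=\lceil10^{-7}\ell\rceil,\qquad A':=6S',\qquad G:=0.
\]
We obtain a large set \(Z\) that follows two guides, one from each round. Both start at scale \(A\) in layer \(c_2\) and end at a scale of at most \(7S'\).

Describe these guides and the interleaving of the two partitions of layer \(c_2\), whose common refinement has at most \(4|Y_{m-1}|/2^A\) parts. To each \(x\in Z\) associate the pair formed by its rank within \(Y_m\) in layer \(c_1\) and its rank within \(Y_{m-1}\) in layer \(c_3\). These pairs now lie in a known set of size
\[
M\le4|Y_{m-1}|\,2^{-A}\,2^{c_3-c_1+6+14S'}.
\]
The \emph{unordered} set of these pairs determines the pattern of \(Z\) from \(c_1\) to \(c_3\). By \eqref{eq:large}, it costs at most \(\log(eM/|Z|)\le c_3-c_1-A+o(\ell)\) bits per element.

Describe the patterns from \(a\) to \(c_1\) and from \(c_3\) to \(b\) using Lemma~\ref{lem:weak}. Describe those from \(0\) to \(a\) and from \(b\) to \(k\) using Claim~\ref{clm:access} and \(2S\) further bits per element. The total per element is \(k+O(m)-A+o(\ell)\le k+O(m)\), so again we are done.

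\medskip\noindent\textbf{Case 3: At least \(|Y|/6\) elements are steady and not off-center.}
In this case we construct the next round. For some integer \(p\in[a,b]\), at least \(|Y|T/(12\ell)\) of these elements have \(j(x)\in[p,p+T]\). Keep only those.

If \(a=0\) and \(p\le2T\), put \(a_{m+1}:=0\). Otherwise \(p-2T>a\), and in fact \(p-2T\ge a+\ell/200\) if \(a>0\). Call a checkpoint \(c\le j(x)\) a \emph{record} for \(x\) if it minimizes \(H_x\) on \([a,c]\). Any other checkpoint \(c\le j(x)\) is reached by an increase, or by a decrease that cancels an earlier increase. So a steady element has at most \(6S/q\) such non-records.

The interval \([p-2T,p-T]\) contains at least \(T/(2w)-1\ge12S/q\) checkpoints. One of them is therefore a record for at least half of the elements kept, and we let it be \(a_{m+1}\). For these elements Lemma~\ref{lem:guide} applies from \(a\) to \(a_{m+1}\), with \(A\) as in \ref{II}, \(A'=\sigma\) and \(G=0\). (When \(a>0\), its first hypothesis follows from \eqref{eq:drop}.) Keep those that follow the guide.

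Treat the right end in the same way. We put \(b_{m+1}:=k\) if \(b=k\) and \(p+3T\ge k\), and otherwise we choose \(b_{m+1}\in[p+2T,p+3T]\). Let \(Y_{m+1}\) be the set that remains. Then \(T\le\ell_{m+1}\le5T\) and \(|Y_{m+1}|\ge|Y|T/(192\ell)\), and \ref{I} and \ref{II} follow.

\medskip
The windows shrink in each round, so the process ends, and the theorem is proved. \qed

\section{Proof of Theorem~\ref{thm:main}}

\textbf{Part (a).} The upper bound is Theorem~\ref{thm:sort} with \(k=\lceil\log n-\log\log n\rceil+21\). For \(k=k_n\) we have \((n/e)^n\le n!\le\mu_k^n\) and \(k\le\log n\), so Theorem~\ref{thm:count} gives the lower bound.

\medskip
\textbf{Part (b).} Consider the \((n!)^{r-1}\) orderings that consist of \(12\dotsm n\) followed by \(r-1\) permutations of the colors. The pattern of a computation that sorts such an ordering tells us which socks share a color, and hence determines the ordering. So if \(k\) feet sort all of them, then \((n!)^{r-1}\le\mu_k^{rn}\), and
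\begin{equation}\label{eq:uniform}
(n/e)^{1-1/r}\le\mu_k.
\end{equation}
Since \(k_{n,r}\le\lceil\log n\rceil\), the lower bound follows from Theorem~\ref{thm:count}.

For the upper bound, use \(\lceil\log r\rceil\) passes of splitting to arrange the socks as \(L_1\dotsm L_r\), where each \(L_i\) contains each color once. It suffices to bring these lists, side by side, into a common order. After that, \(2\lceil\log r\rceil\) passes of reversing and merging finish the job.

Let \(N:=\lceil\log n\rceil\) and \(d:=\lfloor(N-\log N)/r\rfloor\). Build a tree of sets of colors, with the set of all colors at level \(0\). For \(1\le i<r\), obtain level \(i\) by cutting each set of level \(i-1\) into \(2^d\) nearly equal parts that are consecutive in the order of \(L_i\). The common order lists the sets of level \(r-1\) lexicographically, each one in the order of \(L_r\).

With \((i-1)d\) passes of splitting and one pass of reversals, we can turn \(L_i\) into the lexicographic concatenation of the sets of level \(i-1\), each one in the order of \(L_i\). For \(i=r\) this is the common order. For \(i<r\), the sets of level \(i\) are now in place, and each has at most \(2^{N-id}\) elements. Since \(N-id\ge N/r\), part (a) sorts them in \(N-id-\log N+O(1)\) passes. So every list needs at most
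\[
\max\bigl((r-1)d,\ N-d-\log N\bigr)+O(1)=\left(1-\tfrac1r\right)(N-\log N)+O(1)
\]
passes.

\medskip
\textbf{Part (c).} The lower bound is immediate from Theorem~\ref{thm:sort}. Since \(\mu_k^{1/(k-1)}\le16\), inequality \eqref{eq:uniform} fails for \(r=k\) and \(n=\lceil44\mu_k\rceil\). So some ordering with \(k\lceil44\mu_k\rceil\) socks is unsortable, and Theorem~\ref{thm:count} gives the upper bound. \qed

\section{Proof of Lemma~\ref{lem:guide}}\label{sec:guide}

Put \(n:=|Y|\). An \emph{interval} of a set \(U\) in a layer is a set of elements that are consecutive among the elements of \(U\). Arc lengths are always measured in the computation on \(Y\).

\begin{observation}\label{obs:intervals}
Let \(U\) be divided into \(N\) intervals in the layer after some pass.
\begin{enumerate}[label=(\alph*)]
\item If all arcs of \(U\) have length at most \(R\), then after deleting at most \(RN\) elements, the parts are intervals in the layer before the pass.
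\item If at most \(M\) arcs of \(U\) contain no other arc of \(U\), then the parts can be subdivided into at most \(N+2M\) intervals in the layer before the pass.
\item In general, \(U\) is the union of two sets whose parts can be subdivided into at most \(N\) and \(3N\) intervals of these sets, respectively, in the layer before the pass.
\end{enumerate}
\end{observation}
\begin{proof}
Cut the pass into \(N\) periods, each containing the pops of one part. For (a), delete the elements whose arcs contain a cut. There are at most \(R\) of these for each cut, and every other element is pushed in the period in which it is popped.

For (b), the arcs form a forest under nesting, with at most \(M\) leaves. It decomposes into at most \(2M\) paths in which every arc but the innermost has exactly one child. The elements of such a path are consecutive in both layers, in opposite orders. Take the common refinement of the paths and the given parts.

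For (c), let the second set consist of the elements whose arcs contain a cut. It satisfies the hypothesis of (b) with \(M=N\), and the first set is handled as in (a).
\end{proof}

\subsection{One epoch}

Fix an epoch of \(t\) passes, so \(w\le t\le2w\), and call its first and last layers the \emph{entrance} and the \emph{exit}. We consider all scales \(s\) with \(\sigma\le s\le3\ell\). We say \emph{few} to mean at most \(n/\ell^3\). For each epoch, each scale and each direction of time, we will discard few elements a bounded number of times. The set \(Y^\circ\) of elements that are never discarded therefore has size at least \(n/2\).

At scale \(s\), call an arc \emph{short} if its length is at most \(R:=2^{s-10w}\), and \emph{long} if its length is at least \(D:=2^{s+10w}\). An element is \emph{clear} if each of its \(t\) arcs is short or long. Its \emph{word} in \(\{0,1\}^t\) then records \(0\) for short and \(1\) for long. A pass has at most \(2n/D\) pairwise disjoint long arcs. Repeated use of parts (a) and (b) of Observation~\ref{obs:intervals} thus gives the following.

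\begin{claim}\label{clm:pull}
Let \(U\) be a set of clear elements whose words agree in their first \(p\) letters. Suppose that \(U\) is divided into \(N\) intervals after \(p\) passes of the epoch, and put \(N':=N+4tn/D\). After deleting at most \(tRN'\) elements, the parts can be subdivided into at most \(N'\) intervals at the entrance.
\end{claim}

\begin{claim}\label{clm:label}
After discarding few elements for each scale, we can label each remaining element \emph{descending} or \emph{ascending}, independently of the scale, so that the following holds at every scale \(s\). The clear descending elements in any \(s\)-block of the exit have at most \(2^{t-5q}\) different words, and so do the clear ascending elements in any \(s\)-block of the entrance.
\end{claim}
\begin{proof}
First fix \(s\). Cut each pass into \emph{push zones}, in which no long arc is popped, and \emph{pop zones}, in which no long arc is pushed. Each change from long pushes to long pops occurs inside a long arc that contains no other long arc, so \(4n/D\) zones suffice. Discard the elements with a short arc that crosses a zone boundary. There are at most \(4tRn/D\) of them.

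Take a word of length \(p<t\), and divide the clear elements whose words begin with it according to the zone in which they are pushed in pass \(p+1\). Apply Claim~\ref{clm:pull}, where \(N'\le8tn/D\). Discard the deleted elements, and also every \(s\)-block of the entrance that meets two of the resulting intervals. Over all \(p\) and all words, we lose at most
\[
2^t(tR+2^s)\cdot8tn/D\le2^{-7w}n
\]
elements. Do the same in the mirror image.

For a remaining clear element, its block at the entrance and its first \(p\) letters now determine the zone of its next push. If this is a pop zone, then its next letter must be \(0\). For an \(s\)-block \(u\) of the entrance, let \(E(u)\) be the set of words of the remaining clear elements of \(u\) that are pushed in a pop zone at least \(t/8\) times. Each such word is specified by at most \(7t/8\) successive binary choices, so \(|E(u)|\le2^{7t/8}\). In the same way, for an \(s\)-block \(v\) of the exit, the remaining clear elements of \(v\) that are popped in a push zone at least \(t/8\) times have their words in a set \(E'(v)\) of size at most \(2^{7t/8}\).

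Call a word \emph{balanced} if its number of \(1\)s is within \(t/200\) of \(t/2\). A balanced word has more than \(t/4\) zeros, and each short arc lies in a single zone. So if the word of a remaining clear element is balanced, it belongs to \(E(u)\) or to \(E'(v)\), where \(u\) and \(v\) are the blocks of that element.

Now let the scale vary. For a remaining element \(x\), let \(s^*\) be the largest scale at which \(x\) is clear and its word is balanced. Label \(x\) descending if that word lies in \(E'(v)\), where \(v\) is its \(s^*\)-block at the exit, and ascending otherwise. If there is no such scale, label \(x\) arbitrarily.

Suppose that \(x\) is clear at scale \(s\). By Hoeffding's inequality, there are at most \(2e^{-t/20000}2^t\le2^{t-5q-1}\) unbalanced words. If the word of \(x\) is balanced, then \(s\le s^*\). Raising the scale can only change \(1\)s into \(0\)s, so its words at \(s\) and \(s^*\) differ in at most \(t/100\) places. An \(s\)-block lies in a single \(s^*\)-block, there are at most \(3\ell\) values of \(s^*\), and a Hamming ball of radius \(t/100\) has at most \(2^{t/10}\) words. So each of the sets in the claim has at most \(3\ell\,2^{7t/8+t/10}\le2^{t-5q-1}\) balanced words.
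\end{proof}

Define \(H_x\) to start at \(0\) and to change across each epoch by \(-2q\) if \(x\) is descending there, and by \(+2q\) if \(x\) is ascending. In the mirror image, Claim~\ref{clm:label} holds with the two labels exchanged. The same walks therefore serve for both directions of time, and we treat only the forward direction from now on.

Each remaining element \(x\) makes a \emph{move} from its \(s\)-block at the entrance. There are three kinds.
\begin{itemize}
\item If \(x\) is clear and descending, its \emph{descending move} consists of its word and its \((s-2q)\)-block at the exit.
\item If \(x\) is clear and ascending, its \emph{ascending move} consists of its word and its \((s+2q)\)-block at the exit.
\item Otherwise, its \emph{unclear move} consists of its label and its \((s-2q)\)-block at the exit.
\end{itemize}

\begin{claim}\label{clm:moves}
After discarding few elements, the different moves made from any one \(s\)-block consist of at most one descending move for each word, at most \(2^t/\ell\) further descending moves, at most \(2^{t-q}/\ell\) ascending moves, and at most \(2^{5w}/\ell\) unclear moves.
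\end{claim}
\begin{proof}
Put \(\nu:=n/2^s\). We count the moves from all blocks together. If a set is divided into \(N'\) intervals at the entrance and meets \(K\) blocks there, then at most \(K+N'\) pairs of an interval and a block intersect.

For each word, divide the clear descending elements with that word according to their \((s-2q)\)-blocks at the exit. By Claim~\ref{clm:label}, there are at most \(2^{t-5q}\cdot2^{2q+1}\nu\) parts in all. Apply Claim~\ref{clm:pull} for each word, and discard the deleted elements. We obtain at most \(4\cdot2^{t-3q}\nu\) intervals at the entrance, and we lose at most \(t2^{t-10w}n\) elements. So, apart from one move for each block and word, there are at most \(4\cdot2^{t-3q}\nu\) descending moves.

The same argument for the ascending elements starts from at most \(2^t\cdot2^{1-2q}\nu\) parts. By Claim~\ref{clm:label}, at most \(2^{t-5q+1}\nu\) pairs of an entrance block and a word occur. Hence there are at most \(4\cdot2^{t-2q}\nu\) ascending moves.

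Finally, apply Observation~\ref{obs:intervals}(c) \(t\) times, starting from the \((s-2q)\)-blocks of the exit. This divides \(Y\) into \(2^t\) sets with at most \(4^t2^{2q+1}\nu\) intervals at the entrance in all, each contained in one block of the exit. So there are at most \(8\cdot4^t2^{2q}\nu\le2^{5w-q}\nu\) unclear moves.

It follows that only \(O(\ell2^{-q}\nu)\) blocks violate the stated bounds. They contain \(O(n/\ell^4)\) elements, which we discard.
\end{proof}

\subsection{Constructing the guide}

Let \(i\le j\), \(A\), \(A'\), \(G\) and \(Z\) be as in the lemma, and put \(d:=j-i\) and \(\beta:=\ell^{-0.3}\). Fix an integer \emph{offset} \(\alpha\in[\sigma,2\sigma)\) and a \emph{bias} \(\theta\in\{\frac12-\beta,\frac12,\frac12+\beta\}\). For a binary word \(\omega\), let \(P_\theta(\omega)\) be its probability when each letter is independently \(1\) with probability \(\theta\). If \(\omega\) has length \(t\le2w\), then \(P_\theta(\omega)\le2^{1-t}\).

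Form a directed graph whose vertices are the blocks, each with its scale, in the checkpoint layers from \(i\) to \(j\). Each move from an \(s\)-block gives an edge to a block in the next checkpoint layer. The head of this edge is the block that contains the one named in the move and has scale \(\max(\alpha,s-2q)\) for the label descending, or \(s+2q\) for the label ascending. Along a path that starts at scale \(A+\alpha\), all scales lie in \([\sigma,3\ell]\).

Give a descending move with word \(\omega\) the weight \(P_\theta(\omega)\), an ascending move with word \(\omega\) the weight \(2^qP_\theta(\omega)\), and an unclear move the weight \(2^{-5w}\). By Claim~\ref{clm:moves}, the edges leaving a vertex have total weight at most \(1+5/\ell\). The weight of a path is the product of the weights of its edges. The paths from a fixed block of layer \(i\) to layer \(j\) then have total weight at most \((1+5/\ell)^{\ell/w}\le2\).

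The guide with offset \(\alpha\) assigns an \((A'+2\sigma)\)-block \(v\) of layer \(j\) to an \(A\)-block \(u\) of layer \(i\) if the following holds. For one of the three biases, some path of weight at least \(2^{G-d}\) leads from the \((A+\alpha)\)-block containing \(u\) to a block contained in \(v\). At most \(6\cdot2^{d-G}\) blocks are assigned to \(u\), so the guide has width \(d-G+3\).

To describe the guide, it is enough to give \(O(\ell)\) bits of parameters and the moves for each epoch and scale. For one epoch and scale there are at most \(M:=2^{5w+1-\sigma}n\) moves. Choose one element that makes each move. The moves are determined by the pattern of the chosen elements across the epoch, their words and labels, and the number of them in each block of the three partitions involved. This costs \(O(wM)\) bits. Since \(2^{5w}\) is polynomial in \(\ell\) and \(\sigma\ge\ell^{3/4}\), the total over all epochs and scales is at most \(n/\ell^2\) when \(\ell_0\) is large.

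By averaging over the offset, the next claim completes the proof of Lemma~\ref{lem:guide}.

\begin{claim}
Each \(x\in Z\) follows the guide for at least half of the offsets.
\end{claim}
\begin{proof}
The moves of \(x\) form a path that starts at its \((A+\alpha)\)-block. At checkpoint \(c\) this path has scale \(\alpha+y(c)\), where
\[
y(c):=\max\Bigl(A+H_x(c)-H_x(i),\ \max_{i\le c'\le c}\bigl(H_x(c)-H_x(c')\bigr)\Bigr)
\]
does not depend on \(\alpha\). By hypothesis \(y(j)\le A'\), so the path ends inside the \((A'+2\sigma)\)-block of \(x\). It remains to estimate its weight.

For each of the \(d\) passes \(p\), let \(\xi_p\) be the logarithm of the length of the arc of \(x\), minus the value of \(y\) at the start of that epoch. Put
\[
\lambda(\alpha):=|\{p:\xi_p>\alpha\}|,\qquad z(\alpha):=|\{p:|\xi_p-\alpha|<10w\}|.
\]
The path has at most \(z(\alpha)\) unclear moves. In its other moves, the letters \(1\) correspond exactly to the passes with \(\xi_p>\alpha\). Moreover, \(x\) is ascending in at least \(G/q\) of the epochs. So the weight of the path is at least
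\begin{equation}\label{eq:weight}
\theta^{\lambda(\alpha)}(1-\theta)^{d-\lambda(\alpha)}\,2^G\,2^{-6wz(\alpha)}.
\end{equation}
If \(z(\alpha)=0\), then \(\theta=\frac12\) gives the required weight \(2^{G-d}\).

Put \(\Delta:=\ell^{0.7}\). Since \(\lambda\) is nonincreasing, the offsets with \(|\lambda(\alpha)-d/2|<\Delta\) form an interval, possibly empty, and fewer than \(2\Delta\) of the \(\xi_p\) lie strictly between its ends. Each pass contributes to \(z(\alpha)\) for at most \(20w\) offsets. Hence at most \(40w\Delta+20w+2\le\sigma/4\) offsets in this interval have \(z(\alpha)>0\). Also \(\sum_\alpha z(\alpha)\le20w\ell\), so at most \(\sigma/4\) offsets have \(z(\alpha)>80w\ell/\sigma\).

For at least half of the offsets, therefore, either \(z(\alpha)=0\), or else
\[
|\lambda(\alpha)-d/2|\ge\Delta\quad\text{and}\quad z(\alpha)\le80w\ell/\sigma.
\]
In the second case, choose \(\theta=\frac12\pm\beta\) according to the sign of \(\lambda(\alpha)-d/2\). Then
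\[
2^d\theta^{\lambda(\alpha)}(1-\theta)^{d-\lambda(\alpha)}\ge(1-4\beta^2)^{d/2}\Bigl(\frac{1+2\beta}{1-2\beta}\Bigr)^{\Delta}\ge e^{-3\beta^2\ell+4\beta\Delta}=e^{\ell^{0.4}},
\]
while \(6wz(\alpha)=O(\ell^{1/4}\log^2\ell)\). So \eqref{eq:weight} is again at least \(2^{G-d}\).
\end{proof}

\section{Further Directions}

\subsection{The Coefficient of the Second Term}

We have shown that \((\log n-k_n)/\log\log n\) lies between \(1-o(1)\) and \(2+o(1)\), but we have not shown that it has a limit. The proof of Theorem~\ref{thm:count} treats elements with different lowest points separately. In the construction they compete for the same stacks, and the factor \(2^\tau\) is the price of that competition. We expect that this price cannot be avoided, and we conjecture that \(k_n=\log n-\log\log n+O(1)\).

\subsection{Few Feet and Other Containers}

We have not tried to optimize the constants, and our results say nothing new about two or three feet. It would be good to know the least \(k\) for which a construction with convoys beats Tarjan's \(3\cdot2^{k-1}\). One can also ask for the analogues of Theorems~\ref{thm:sort} and \ref{thm:count} when each foot is replaced by a deque, the other container proposed in \cite{MN}.

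\end{document}
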